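\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}\nc{\Z}{\mathbb Z}\nc{\F}{\mathbb F}\nc{\TT}{\mathbb T}\nc{\id}{\mathbb I}
\nc{\g}{\mathfrak g}\nc{\m}{\mathfrak m}\nc{\p}{\mathfrak p}\nc{\dd}{\mathfrak d}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cC}{\mathcal C}\nc{\cD}{\mathcal D}
\nc{\cE}{\mathcal E}\nc{\cH}{\mathcal H}\nc{\cL}{\mathcal L}\nc{\cM}{\mathcal M}
\nc{\cO}{\mathcal O}\nc{\cR}{\mathcal R}\nc{\cX}{\mathcal X}\nc{\cZ}{\mathcal Z}
\nc{\by}{\mathbf y}\nc{\bp}{\mathbf p}\nc{\bA}{\mathbf A}\nc{\bP}{\mathbf P}
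\nc{\ot}{\otimes}\nc{\pa}{\partial}\nc{\res}{\mathrm{res}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Spectrum and Q-operators of Cyclic Spin Chains]{The Spectrum and Q-operators of Cyclic Spin Chains for All Untwisted Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of the higher-rank $\tau_2$ models. These are spin chains built from cyclic representations of an arbitrary untwisted quantum affine algebra, at a root of unity of odd order (prime to $3$ in type $G_2$). We show that their transfer matrices are polynomials satisfying one functional relation for each node of the Dynkin diagram, and that these relations are complete. For all inhomogeneities and twists, every solution with the prescribed degrees and extreme coefficients is an eigenvalue, and its multiplicity as a solution is the dimension of its generalized eigenspace. For regular twists we construct Q-operators on a higher-rank analogue of the chiral Potts curve and prove their TQ and QQ relations.
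\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The $\tau_2$ model is the spin chain that carries an $N$-dimensional cyclic representation of $U_q(\widehat{\mathfrak{sl}}_2)$, $q^N=1$, at each site. Bazhanov and Stroganov identified it as the link between the six-vertex and chiral Potts models \cite{BS90}. A cyclic representation has no highest weight vector, so the algebraic Bethe ansatz does not apply. Two other facts about the transfer matrix $T(z)$ take its place \cite{BS90,BBP90,Tar92}. In our conventions they are:

\smallskip
\noindent (i) A closed functional relation
\begin{equation}\label{eq:intro1}
\Tr\prod_{k=N-1,\dots,0}\begin{pmatrix}T(q^{2k}z)&-P(q^{2k-1}z)\\1&0\end{pmatrix}=\tau(z)\,\id ,
\end{equation}
where $P$ is the quantum determinant and $\tau$ is the trace of a product of numerical matrices, one for each site.

\smallskip
\noindent (ii) A TQ relation
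\begin{equation}\label{eq:intro2}
T(qz)Q(s)=\mu\,Q(sq^2)+\mu^{-1}P(z)\,Q(sq^{-2}),
\end{equation}
where $s=(z,\mu)$ lies on the curve $\mu^N+\mu^{-N}\prod_kP(q^kz)=\tau(z)$ and $sq=(qz,\mu)$.

\smallskip
This rank one case is well understood. Separation of variables shows that, for almost all parameters, every solution of \eqref{eq:intro1} with the correct degree and extreme coefficients is an eigenvalue \cite{GIPS06,GN12}. Weston \cite{Wes24} derived the TQ relation from short exact sequences of cyclic Borel representations. He proposed the extension to higher rank and pointed to the absence of a QQ relation in the cyclic setting. His paper is our starting point.

Much less is known in higher rank. For $\mathfrak{sl}_n$, cyclic L-operators and generalized chiral Potts models appear in \cite{BKMS91,DJMM91,Tar93}, and Bethe equations for $\mathfrak{sl}_3$ at $q^2=-1$ were derived in \cite{BM99}. Inoue, Kuniba, Terashima and Yagi \cite{IKTY26} recently proved a relation $\prod_kT(q^kz)=\tau(z)\id$ for quantized six-vertex models with fixed boundary states in one direction. It confines the eigenvalues to a finite list but leaves their multiplicities open. For a general simple Lie algebra $\g$, the TQ relations of Frenkel and Hernandez \cite{FH15} concern highest weight quantum spaces, with $q$ not a root of unity. We have not found in the literature a completeness theorem for periodic cyclic chains of higher rank.

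\subsection{Main Results}
Let $\g$ be any complex simple Lie algebra, with set of nodes $I$. Throughout, $q$ is a primitive $N$th root of unity, $N\geq3$ is odd, and $3\nmid N$ if $\g$ is of type $G_2$. Our sites are the cyclic representations obtained from the difference operators of \cite{GKLO05,FiT19}. A chain of such sites has commuting transfer matrices $T_i(z)$, $i\in I$, defined by the universal R-matrix. Theorem \ref{thm:poly} implies that $T_i$ is a polynomial whose degree is at most an explicit integer $a_i$. Theorem \ref{thm:FR} gives relations
\[
F_i[T,P](z)=\tau_i(z)\,\id,\qquad i\in I,
\]
which generalize \eqref{eq:intro1}. The polynomials $F_i$ depend only on $\g$ and $N$.

Our main result is Theorem \ref{thm:main}. Each charge sector has dimension $N^g$, where $g=\sum_i(a_i-1)$. We show that the relations have exactly $N^g$ solutions for that sector, counted with multiplicity, and that these are the joint eigenvalues with their algebraic multiplicities. This holds for \emph{all} values of the parameters, including the homogeneous periodic chain. We also show that the spectrum is generically simple, and that two independent eigenvectors in a sector can share an eigenvalue only at a critical point of the map defined by the $\tau_i$.

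Finally, Theorem \ref{thm:Q} constructs Q-operators on a curve determined by the $\tau_i$. They satisfy the generalization of \eqref{eq:intro2} given by $q$-characters, as well as QQ relations.

\subsection{Goals and Motivation}
Our aim is a solution of cyclic chains that does not depend on the Lie type. Separation of variables is not available in this generality, and we do not use it. Instead we use the two integral forms of the quantum affine algebra together. The quantum space is a module for the non-restricted form, and the auxiliary space is a module for Lusztig's restricted form. The Chevalley generators annihilate any auxiliary space pulled back by the quantum Frobenius map, which forces its L-operator to be a numerical matrix. This gives the functional relations.

Completeness then follows from a flatness argument and a degeneration. In this step we follow the strategy used for Bethe algebras in \cite{MTV09} and for opers in positive characteristic in \cite{BT16}.

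\subsection{Summary of Notation}\leavevmode
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Notation}&{\bf Description}&{\bf Section}\\\hline\hline
$v$, $\cO$& an indeterminate; the local ring of $\C[v]$ at $v=q$&2.1\\\hline
$V(\m)$, $S(\m)$& simple auxiliary modules over $\C(v)$ and at $v=q$&2.2\\\hline
$y_{i,k}$, $p_{i,k}$, $A_{i,k}$, $\chi_{i,k}$& $q$-character variables; fundamental characters&2.2\\\hline
$f[Y,P]$& $f$ evaluated on shifts of functions $Y_i$, $P_i$&2.2\\\hline
$\Phi$, $\Omega$& difference operator and cyclic representations&2.3\\\hline
$L_V(z)$, $\cL_i(z)$& L-operator; numerical L-operator&3.1, 3.2\\\hline
$T_i(z)$, $\tau_i(z)$& transfer matrix; its numerical counterpart&4.1\\\hline
$\cC$, $Q_i(s)$& curve; Q-operators&4.3\\\hline
\end{tabular}
\end{center}

\section{Auxiliary and Cyclic Representations}\label{sec:reps}
In this section we state the known results that we need and define the representations.

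\subsection{The Algebra and its Integral Forms}
Let $\alpha_i,\omega_i$ be the simple roots and fundamental weights of $\g$, and let $W$ be the Weyl group. Put $d_i=(\alpha_i,\alpha_i)/2$, normalized to be $1$ for short roots, and $C_{ij}=(\alpha_i,\alpha_j)/d_i$. By our assumptions, $2d_i$ is invertible modulo $N$. Let $v$ be an indeterminate, $v_i=v^{d_i}$ and $q_i=q^{d_i}$.

Let $U$ be the level zero quantum affine algebra over $\C(v)$, in the conventions of \cite{FM02}. Its Chevalley generators $e_i,f_i,K_i^{\pm1}$, $i\in I\cup\{0\}$, have coproduct
\[
\Delta(e_i)=e_i\ot1+K_i\ot e_i,\qquad \Delta(f_i)=f_i\ot K_i^{-1}+1\ot f_i,\qquad \Delta(K_i)=K_i\ot K_i .
\]
Its Drinfeld generators are $x^\pm_{i,m}$ and $h_{i,m}$, and we put
\[
\psi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(v_i-v_i^{-1})\sum_{m>0}h_{i,\pm m}z^{\mp m}\Big),\qquad H_{i,m}=\frac{m\,h_{i,m}}{[m]_{v_i}} .
\]
Since the quantum Cartan matrix is invertible over $\C(v)$, for $m>0$ there are linear combinations $\tilde h_{j,m}$ of the $h_{i,m}$ with $[\tilde h_{j,m},x^\pm_{i,l}]=\pm\delta_{ij}x^\pm_{i,l+m}$.

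Let $\cO$ be the local ring of $\C[v]$ at $v=q$. Let $U_\cO\subset U^\res_\cO$ be the $\cO$-subalgebras generated by the $K_i^{\pm1}$ together with the $e_i,f_i$, or with all their divided powers, respectively. Their specializations at $v=q$ are $U_q$ and $U_q^\res$. Both forms are stable under Lusztig's braid operators. For $U_\cO$ this holds because the factorials in the defining formulas are units of $\cO$. The algebra $U_\cO^\res$ is generated by the $K_i^{\pm1}$ and the divided powers of the $x^\pm_{i,m}$, has the corresponding triangular decomposition, and contains the $H_{i,m}$ (\cite[Proposition 6.1]{CP97}, \cite[\S2.3]{FM02}).

\begin{lemma}\label{lem:gens}
The algebra $U_\cO$ is generated by the $K_i^{\pm1}$ and the $x^\pm_{i,m}$.
\end{lemma}
\noindent This is standard. We include a proof in Appendix \ref{app:gens} to keep track of denominators.

\subsection{Auxiliary Representations}
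We use the $q$-characters of \cite{FR99}, written in the variables $y_{i,k}=Y_{i,v^k}^{-1}$, $k\in\Z$. Thus the monomial $\prod y_{i,k}^{u_{i,k}}$ labels a generalized eigenspace of weight $-\sum u_{i,k}\omega_i$ on which $H_{i,m}$ has eigenvalue $-\sum_ku_{i,k}v^{km}$. For $j\ne i$ let $J_{ji}=\{C_{ji}+1,C_{ji}+3,\dots,-C_{ji}-1\}$, which is empty if $C_{ji}=0$. As in \cite{NPS18}, we introduce further variables $p_{i,k}$ and put
\begin{equation}\label{eq:A}
A_{i,k}=\frac{p_{i,k}}{y_{i,k+d_i}\,y_{i,k-d_i}}\prod_{j\ne i}\prod_{r\in J_{ji}}y_{j,k+r}.
\end{equation}
At $p=1$ these are the usual simple root monomials, and they are multiplicatively independent. For an expression $f$ in $y$ and $p$, and functions $Y_i,P_i$, we write
\[
f[Y,P](z)=f\big|_{y_{i,k}=Y_i(v^kz),\ p_{i,k}=P_i(v^kz)} .
\]

A monomial $\m$ in the $y_{i,k}$ is \emph{dominant} if it has no negative exponents. Let $V(\m)$ be the finite-dimensional simple $U$-module with lowest monomial $\m$, and put $V_i=V(y_{i,0})$. The following facts are from \cite{FR99,FM01}. Here and below we have used the Cartan involution to pass from highest to lowest monomials.
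\begin{enumerate}[label=(A\arabic*)]
\item The $V(\m)$ span a commutative subring of the Grothendieck ring, on which the $q$-character is an injective homomorphism. The $q$-character of $V(\m)$ has the form $\m(1+\cdots)$ at $p=1$, where the dots are non-trivial products of the $A_{j,k}$.
\end{enumerate}
We write $\chi(V(\m))$ for this expression with the variables $p$ retained, and $\chi_{i,k}=\chi(V(y_{i,k}))$.
\begin{enumerate}[label=(A\arabic*),start=2]
\item For each $i$, $\chi(V(\m))$ is a polynomial in the $y_{i,k}(1+A_{i,k-d_i})$, whose coefficients are Laurent polynomials in $p$ and the $y_{j,k}$ with $j\ne i$.
\end{enumerate}
Define the \emph{height} by $\hgt p_{i,k}=0$ and $\hgt y_{i,k}=\nu_i:=\langle\omega_i,2\rho^\vee\rangle$, where $2\rho^\vee$ is the sum of the positive coroots. Then $\hgt A_{i,k}=-2$. The top term of $\chi_{i,k}$ is $y_{i,k}$, and all its terms have height at least $-\nu_i$.

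On $V=V(\m)$, let $\pa_{j,m}$ ($m>0$) be $\tilde h_{j,m}$ minus its eigenvalue on the lowest vector. Let $\pa_{j,0}$ count the number of roots $\alpha_j$ added to the lowest weight. On the monomial $\m\prod A_{j,k}^{n_{j,k}}$, the eigenvalue of $\pa_{j,m}$ is $\sum_kn_{j,k}v^{km}$. Let $V_\cO$ be the $U_\cO^\res$-submodule generated by a lowest vector.

\begin{lemma}\label{lem:der}
The derivation $\ad\tilde h_{j,m}$ preserves $U^\res_\cO$, and $\pa_{j,m}$ preserves $V_\cO$.
\end{lemma}
\begin{proof}
The derivation kills the $K_i$, and the $x^\pm_{i,l}$ with $i\neq j$. On the algebra generated by the $x^\pm_{j,l}$,
\begin{equation}\label{eq:der}
\ad\tilde h_{j,m}=(v_j^m+v_j^{-m})^{-1}\ad H_{j,m}.
\end{equation}
The scalar is a unit of $\cO$ because $N$ is odd. This proves the first claim. The second follows since $\pa_{j,m}$ kills the lowest vector.
\end{proof}

When $v=q$ we read the index $k$ modulo $N$, and put $\by_i=\prod_ky_{i,k}$, $\bp_i=\prod_kp_{i,k}$ and $\bA_i=\prod_kA_{i,k}=\bp_i\prod_j\by_j^{-C_{ji}}$. For $\beta=\sum n_j\alpha_j$ write $\bA^\beta=\prod\bA_j^{n_j}$. If $m_i(\beta)$ is the multiplicity of the weight $\beta-\omega_i$ in the simple $\g$-module of lowest weight $-\omega_i$, set
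\[
\ch_i(\by,\bp)=\by_i\sum_\beta m_i(\beta)\bA^\beta .
\]
We need two facts from \cite[\S\S8--9]{CP97} and \cite[\S\S2, 3, 5]{FM02}.
\begin{enumerate}[label=(A\arabic*),start=3]
\item $V_\cO$ is a lattice in $V=V(\m)$. The $U_q^\res$-module $\overline V=V_\cO/(v-q)V_\cO$ has a unique simple quotient $S(\m)$, which depends only on $\m$ with its indices read modulo $N$. Every composition factor of $\overline V$ is some $S(\m')$ with $\m'$ dominant.
\item The module $S_i=S(\by_i)$ is a Frobenius pull-back. On it all $e_j,f_j$, $j\in I\cup\{0\}$, act as $0$, and all $K_j$ act as $1$. Its $q$-character is $\ch_i(\by,1)$.
\end{enumerate}

\subsection{Cyclic Representations}
Choose positive integers $a_i$ such that $b_i:=\sum_ja_jC_{ji}\ge0$ for all $i$. Take invertible variables $\xi_{ir},D_{ir}$ ($1\le r\le a_i$) and $\eta_{is}$ ($1\le s\le b_i$), which all commute except that $D_{ir}\xi_{ir}=v_i\xi_{ir}D_{ir}$. Put $w_{ir}=\xi_{ir}^2$. Let $\cD$ be the $\cO$-algebra generated by these variables, their inverses, and the $(w_{ir}-v^kw_{ir'})^{-1}$ for $r\ne r'$, $k\in\Z$. Define
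\[
G_i(z)=\prod_r\Big(\xi_{ir}-\frac z{\xi_{ir}}\Big),\qquad P_i(z)=\prod_s\Big(\eta_{is}-\frac z{\eta_{is}}\Big),\qquad \Xi_i=\prod_r\xi_{ir}.
\]
Let $G_{ir}$ be $G_i$ without its $r$th factor. Order $I$, and put $\Gamma_i^{<}(z)=\prod_{j<i}\prod_{k\in J_{ji}}G_j(v^kz)$. Define $\Gamma_i^{>}$ in the same way using $j>i$.

\begin{prop}[\cite{GKLO05}, {\cite[Theorem 7.1]{FiT19}}]
There is a homomorphism $\Phi:U\to\C(v)\ot_\cO\cD$ that sends $\psi_i^+(z)$ and $\psi_i^-(z)$ to the expansions at $\infty$ and $0$ of $\psi_i(z):=A_{i,0}[G,P](z)$, and
\begin{align*}
\Phi(x^+_{i,m})&=\frac1{v_i-v_i^{-1}}\sum_r(w_{ir}/v_i)^{m-1}\,\frac{P_i(w_{ir}/v_i)\,\Gamma_i^<(w_{ir}/v_i)}{G_{ir}(w_{ir})}\,D_{ir}^{-1},\\
\Phi(x^-_{i,m})&=\frac{-1}{v_i-v_i^{-1}}\sum_r(v_iw_{ir})^{m}\,\frac{\Gamma_i^>(v_iw_{ir})}{G_{ir}(w_{ir})}\,D_{ir}.
\end{align*}
\end{prop}
This is the unshifted case of \cite{FiT19} in a symmetric normalization. The variable $\mathsf w_{i,r}$ there is our $w_{ir}/v_i$, each $D_{ir}$ has been multiplied by a monomial in $\xi$, and the currents have been rescaled by constants. By Lemma \ref{lem:gens}, $\Phi(U_\cO)\subset\cD$.

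\begin{defn}
Let $X,Z$ be the shift and clock matrices on $\C^N$, so that $ZX=qXZ$. Choose non-zero complex numbers $\xi^\circ_{ir},D^\circ_{ir},\eta_{is}$ with $(\xi^\circ_{ir})^{2N}\ne(\xi^\circ_{ir'})^{2N}$ for $r\ne r'$. The \emph{cyclic representation} $\Omega$ of $U_q$ on $\bigotimes_{i,r}\C^N$ is obtained from $\Phi$ by
\[
v\mapsto q,\qquad \xi_{ir}\mapsto\xi_{ir}^\circ Z_{ir}^{d_i},\qquad D_{ir}\mapsto D_{ir}^\circ X_{ir}^{-1}.
\]
\end{defn}

\begin{lemma}\label{lem:irr}
For generic parameters, $\Omega$ is irreducible.
\end{lemma}
\begin{proof}
The $\psi_i(z)$ are diagonal, with poles at $q_i^{\pm1}w_{ir}$. Since $q_i^2$ has order $N$, their joint eigenvalues separate the basis vectors. The $x^-_{i,0}$ connect each basis vector to each of its images under the $X_{ir}^{-1}$, with non-zero coefficient.
\end{proof}

\begin{rmk}
For $\mathfrak{sl}_2$ and $a_1=1$ we obtain the $N$-dimensional cyclic evaluation representations, which are the sites of the $\tau_2$ model. For general $\g$ the smallest choice is $\sum a_i\alpha_i^\vee=\theta^\vee$, where $\theta$ is the highest root. It gives dimension $N^{n-1}$ for $\mathfrak{sl}_n$, as in \cite{BKMS91,DJMM91}, and $N^{29}$ for $E_8$.
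\end{rmk}

\section{Factorization and Fusion of L-operators}\label{sec:L}
We first show that the universal R-matrix gives polynomial L-operators. We then decompose them at $v=q$.

\subsection{Factorization}
The universal R-matrix satisfies $\cR\Delta=\Delta^{op}\cR$ and $(\Delta\ot1)\cR=\cR_{13}\cR_{23}$. By Damiani's formula \cite{Dam98} (see \cite[\S7]{FH15} for these conventions),
\[
\cR=\cR^+\cR^0\cR^-,\qquad \cR^0=v^{-t}\exp\Big(-\sum_{j,\,m>0}(v_j-v_j^{-1})\,\tilde h_{j,m}\ot h_{j,-m}\Big).
\]
Here $v^{-t}$ acts as $K_\mu^{-1}$ in the second factor when the first has weight $\mu$, and we have moved it from the right to the middle. The factors $\cR^+$ and $\cR^-$ are ordered products over the real roots $\alpha+m\delta$ ($m\ge0$) and $-\alpha+m\delta$ ($m>0$) respectively, where $\alpha>0$. Each root contributes a series
\begin{equation}\label{eq:qexp}
1+\sum_{k>0}c_k\,E^{(k)}\ot F^k,\qquad c_k\in\Z[v^{\pm1}],
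\end{equation}
in which $E,F$ are images of Chevalley generators under braid operators, multiplied by monomials in the $K_i$.

Let $V=V(\m)$, and let $\pi_z$ be its action twisted by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$. Put $L^\pm=(\pi_z\ot\Phi)\cR^\pm$, and define the power series
\begin{equation}\label{eq:L}
\begin{gathered}
L_V(z)=L^+(z)L^0(z)L^-(z),\\
L^0(z)=\m[G](z)\prod_jK_j^{-\pa_{j,0}}\exp\Big(-\sum_{m>0}(v_j-v_j^{-1})z^m\pa_{j,m}h_{j,-m}\Big).
\end{gathered}
\end{equation}
In this formula $\pa_{j,m}$ acts on $V$, while $K_j$ and $h_{j,-m}$ stand for their images under $\Phi$. The eigenvalue of $L^0$ on a monomial $\mathfrak n$ of $\chi(V)$ is $\mathfrak n[G,P]$.

\begin{lemma}\label{lem:norm}
We have $L_V(z)=\phi_\m(z)\,(\pi_z\ot\Phi)\cR$. The series $\phi_\m$ has central coefficients, is multiplicative in $\m$, and equals $P_j(v^kz)^{-1}$ on the Laurent monomial $A_{j,k}|_{p=1}$. In particular
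\begin{equation}\label{eq:int}
L_V(z)\,(\pi_z\ot\Phi)\Delta(x)=(\pi_z\ot\Phi)\Delta^{op}(x)\,L_V(z),\qquad x\in U.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Phi(K_j)=\prod_s\eta_{js}^{-1}\prod_i\Xi_i^{C_{ij}}$. After adjoining roots of the $\eta_{js}$ we may therefore define $\Phi(K_{\omega_i})$ as a multiple of $\Xi_i$, which gives a meaning to $v^{-t}$. Let $\widehat\m(z)$ be the eigenvalue of $(\pi_z\ot\Phi)\cR^0$ on a Laurent monomial $\m$. It is multiplicative in $\m$, and equals $\psi_j(v^kz)$ on $A_{j,k}|_{p=1}$. Hence $\phi_\m=\m[G]/\widehat\m$ is multiplicative and has the stated value on $A_{j,k}|_{p=1}$. Taking logarithms and inverting the quantum Cartan matrix shows that each $\phi_{y_{i,k}}$ involves only $v$ and $\eta$.
\end{proof}

\begin{thrm}\label{thm:poly}
For every dominant $\m$, $L_{V}(z)$ is a polynomial in $z$ with coefficients in $\End_\cO(V_\cO)\ot\cD$. For $V=V_i$:
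\begin{enumerate}
\item Its degree is at most $a_i$, and its diagonal entry at the lowest vector is $G_i(z)$.
\item Its constant term is $\Xi_i\prod_jK_j^{-\pa_{j,0}}$ plus terms that raise the weight in $V$.
\item Its coefficient of $(-z)^{a_i}$ is $\Xi_i^{-1}\prod_jK_j^{\pa_{j,0}}$ plus terms that lower the weight in $V$.
\end{enumerate}
\end{thrm}
\noindent The proof is given in Appendix \ref{app:poly}.

\begin{rmk}
Polynomial Lax matrices of this kind were constructed in type A in \cite{FPT22}, and for Yangians of types B, C, D in \cite{FrT22}. See also \cite{HZ21} for polynomial R-matrices of shifted Yangians.
\end{rmk}

\subsection{Fusion}
By Theorem \ref{thm:poly} we may set $v=q$ and let $L_V(z)$ act on $\overline V\ot\Omega$.

\begin{prop}\label{prop:fus}
The operators $\pa_{j,m}$ and $L_V(z)$ descend from $\overline V$ to $S=S(\m)$, and the results depend only on $S$. Write $L_S(z)$ for the induced L-operator, and $\chi(S)=\m\sum\prod A_{j,k}^{n_{j,k}}$, where the sum is over the joint eigenvalues $\sum_kn_{j,k}q^{km}$ of the $\pa_{j,m}$ on $S$, with multiplicity.

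Then $L_V(z)$ is block triangular on $\overline V$, with diagonal blocks $\p'[P](z)\,L_{S(\m')}(z)$, and
\[
\chi(V)|_{v=q}=\sum\p'\,\chi(S(\m')),
\]
summed over the same blocks. Here $\p'$ is a monomial in $p$, and $\p'\m'$ is a monomial of $\chi(V)$. One block has $\p'\m'=\m$, and all others have $\hgt\m'<\hgt\m$.
\end{prop}
\begin{proof}
Consider a subquotient of $\overline V$ on which the $\pa_{j,m}$ act, and which is generated by a one-dimensional lowest weight space. Its maximal proper $U_q^\res$-submodule consists of the vectors $x$ such that no $ux$, $u\in U_q^\res$, has a component of lowest weight. By Lemma \ref{lem:der} this submodule is stable under the $\pa_{j,m}$. In particular these operators descend to $S$. They are determined there by their commutators with $U_q^\res$ and by killing the lowest vector. By \eqref{eq:qexp} and \eqref{eq:L}, $L_V$ acts on $\overline V$ through the algebra $\widetilde U$ generated by $U_q^\res$ and the $\pa_{j,m}$. This proves the first assertion.

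Now take a composition series of $\overline V$ over $\widetilde U$, and let $S'$ be a factor. In a minimal weight space of $S'$ choose a joint eigenvector of the Cartan part of $U_q^\res$ and the $\pa_{j,m}$. Its eigenvalues are those of a monomial $\p'\m'$ of $\chi(V)$. The $U_q^\res$-submodule that it generates is $\widetilde U$-stable, so it is all of $S'$. By the first paragraph $S'$ is simple over $U_q^\res$, and so $S'\cong S(\m')$ by (A3). On $S'$, the operators $\pa_{j,m}$ differ from those of $S(\m')$ by their eigenvalues on the chosen vector. In \eqref{eq:L} these constants turn $\m[G]$ into $(\p'\m')[G,P]$. Both formulas follow.
\end{proof}

\begin{thrm}\label{thm:frob}
We have $\chi(S_i)=\ch_i(\by,\bp)$. Moreover $L_{S_i}(z)=\cL_i(z)\ot\id$ on $S_i\ot\Omega$, for a numerical matrix $\cL_i(z)\in\End(S_i)[z]$.
\end{thrm}
\begin{proof}
By (A4) the first claim holds at $p=1$, so we must identify the eigenvalues of the $\pa_{j,m}$. Put $\epsilon_m=\sum_kq^{km}$. Any two weights of $S_i$ differ by $N$ times an element of the root lattice. Hence $S_i$ is generated from its lowest vector by the operators $x=(x_{j,l}^+)^{(rN)}$. By (A4), such an operator raises the generalized eigenvalue of $H_{j,m}$ by $2r\epsilon_m$. It is therefore killed, in $\End(S_i)$, by a power of $\ad H_{j,m}-2r\epsilon_m$. Since $\epsilon_m=0$ unless $q^m=1$, Equation \eqref{eq:der} shows that $x$ raises the generalized eigenvalue of $\pa_{j,m}$ by $r\epsilon_m$. It commutes with $\pa_{j',m}$ for $j'\ne j$. Thus $x$ multiplies the monomial by $\bA_j^r$, as required.

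On $S_i\ot\Omega$, both $\Delta(x)$ and $\Delta^{op}(x)$ act as $1\ot x$ for every Chevalley generator $x$. By \eqref{eq:int}, the entries of $L_{S_i}$ commute with $\Omega(U_q)$. They are scalars for generic parameters by Lemma \ref{lem:irr}, and hence for all parameters by continuity.
\end{proof}

\begin{rmk}
The matrices $\cL_i$ play the role of Tarasov's averaged L-operators \cite{Tar92}. The size of $\cL_i$ is the dimension of a fundamental representation of $\g$, independently of $N$. It is computed from \eqref{eq:L}, where only the terms of \eqref{eq:qexp} with $N\mid k$ contribute.
\end{rmk}

\section{Transfer Matrices and Q-operators}\label{sec:TQ}
The quantum space is now a tensor product $\cH=\Omega^{(1)}\ot\cdots\ot\Omega^{(M)}$ of cyclic representations, each with its own integers $a_i^{(\ell)}$ and its own parameters. At each site we also choose a twist $\kappa^{(\ell)}\in\C^I$, which acts on an auxiliary space as $\prod_j(\kappa_j^{(\ell)})^{\pa_{j,0}}$. Zero values are allowed, with $0^0=1$. In this section, symbols without a site label refer to the whole chain:
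\[
a_i=\sum_\ell a_i^{(\ell)},\qquad b_i=\sum_\ell b_i^{(\ell)},\qquad \Xi_i=\prod_\ell\Xi_i^{(\ell)},\qquad P_i(z)=\prod_\ell\kappa_i^{(\ell)}P_i^{(\ell)}(z).
\]
For $V=V(\m)$ or $S(\m)$ we define
\[
T_V(z)=\Tr_V\big(\kappa^{(M)}L_V^{(M)}(z)\cdots\kappa^{(1)}L_V^{(1)}(z)\big),\qquad T_i(z)=T_{V_i}(z).
\]

\subsection{The Functional Relations}
Let $\bar\chi_i(y,p)$ be $\chi_{i,0}$ with the second index of every variable forgotten. Let $P_j^\infty$ be the coefficient of $(-z)^{b_j}$ in $P_j$.

\begin{prop}\label{prop:T}\leavevmode
\begin{enumerate}
\item The coefficients of the $T_i(z)$ commute with each other and with the $\Xi_j$.
\item $T_i(z)=\bar\chi_i(\Xi,P(0))+\cdots+\bar\chi_i(\Xi^{-1},P^\infty)(-z)^{a_i}$.
\item For $V=V(\m)$ or $S(\m)$ there is a unique polynomial $F_V$ in variables $t_{i,k},p_{i,k}$ that becomes $\chi(V)$ when $t_{i,k}=\chi_{i,k}$. We have $T_V=F_V[T,P]$.
\end{enumerate}
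\end{prop}
\begin{proof}
We first keep $v$ indeterminate. Twisted traces built from $\cR$ define a homomorphism on the Grothendieck ring, because $(\Delta\ot1)\cR=\cR_{13}\cR_{23}$ and the twists are group-like up to normalization. By (A1), $T_i(z)$ thus commutes with $T_j(v^kz)$ for every $k$. Since both are polynomials, all their coefficients commute. Conjugation by $\Xi_j$ multiplies the image of an element of weight $\sum n_i\alpha_i$ by $v_j^{n_j}$, and $T_i$ has total weight zero. This proves (i). Part (ii) follows from Theorem \ref{thm:poly}, since $K_j^{-1}=\psi_j(0)$ and $K_j=\psi_j(\infty)$ at each site.

In (iii), uniqueness holds because the top terms $y_{i,k}$ of the $\chi_{i,k}$ are algebraically independent. Write $\m$ as a product of variables $y_{i,k}$, and decompose the tensor product of the corresponding modules $V(y_{i,k})$. By (A1) and Lemma \ref{lem:norm},
\[
\prod\chi_{i,k}=\sum\p'\,\chi(V(\m')),\qquad \prod T_i(v^kz)=\sum\p'[P]\,T_{V(\m')},
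\]
with the same monomials $\p'$ in both sums. The twists contribute a factor $\prod_\ell\kappa_j^{(\ell)}$ for each $p_{j,k}$ in $\p'$, which is why we included them in $P_j$. One term has $\p'\m'=\m$ and the others have smaller height. Induction on the height proves (iii) for $V(\m)$. At $v=q$, Proposition \ref{prop:fus} gives a pair of identities of the same shape relating $V(\m)$ to the $S(\m')$. The same induction proves (iii) for $S(\m)$.
\end{proof}

From now on $v=q$. Put $F_i=F_{S_i}$. By Theorem \ref{thm:frob}, $F_i$ is the polynomial defined by
\begin{equation}\label{eq:F}
F_i(\chi,p)=\ch_i(\by,\bp).
\end{equation}
For $\mathfrak{sl}_2$ it is the trace in \eqref{eq:intro1}. Theorem \ref{thm:frob} and Proposition \ref{prop:T}(iii) now give the following.

\begin{thrm}\label{thm:FR}
For every $i\in I$,
\[
F_i[T,P](z)=\tau_i(z)\,\id,\qquad\text{where}\quad \tau_i(z)=\Tr_{S_i}\big(\kappa^{(M)}\cL_i^{(M)}(z)\cdots\kappa^{(1)}\cL_i^{(1)}(z)\big).
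\]
\end{thrm}

\subsection{The Spectrum}
A \emph{sector} $\cH_\sigma$ is a joint eigenspace of the operators $\prod_{\ell,r}Z_{ir}^{(\ell)}$, $i\in I$. It does not depend on the parameters, the $\Xi_i$ act on it by scalars, and
\[
\dim\cH_\sigma=N^g,\qquad g=\sum_i(a_i-1).
\]
Fix a sector. We call a tuple of polynomials $\Lambda=(\Lambda_i)_{i\in I}$ \emph{admissible} if
\[
\Lambda_i(z)=\bar\chi_i(\Xi,P(0))+\sum_{0<s<a_i}\lambda_{i,s}z^s+\bar\chi_i(\Xi^{-1},P^\infty)(-z)^{a_i}.
\]
Consider the following equations for the $g$ unknowns $\lambda_{i,s}$:
\begin{equation}\label{eq:main}
F_i[\Lambda,P](z)=\tau_i(z),\qquad i\in I.
\end{equation}
By uniqueness, $F_i$ is invariant under $k\mapsto k+1$. It is also homogeneous of degree $Na_i$ when $t_{j,k},y_{j,k}$ have degree $a_j$ and $p_{j,k}$ has degree $b_j$, because each $A_{j,k}$ then has degree zero. Hence both sides of \eqref{eq:main} are polynomials in $z^N$ of degree at most $a_i$. The two extreme coefficients on the left do not involve $\lambda$, so they agree with those on the right by Theorem \ref{thm:FR}.

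There remain $g$ equations $\cE_{i,s}=0$, where $\cE_{i,s}$ is the coefficient of $z^{Ns}$ in $F_i[\Lambda,P]-\tau_i$ and $0<s<a_i$. Let $\tau_{i,s}$ be the corresponding coefficient of $\tau_i$, and put $\cB=\C[\lambda]/(\cE_{i,s})$. The \emph{multiplicity} of a solution $\Lambda$ is the dimension of the local ring $\cB_\Lambda$.

\begin{thrm}\label{thm:main}\leavevmode
\begin{enumerate}
\item For all values of the parameters and twists, \eqref{eq:main} has exactly $N^g$ admissible solutions, counted with multiplicity. They are precisely the joint eigenvalues of the $T_i(z)$ on $\cH_\sigma$. The multiplicity of each solution is the dimension of its generalized eigenspace.
\item For generic parameters the joint spectrum on $\cH_\sigma$ is simple. This remains true for a generic homogeneous chain with a boundary twist, that is, with identical sites and $\kappa^{(1)}=\dots=\kappa^{(M-1)}$.
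\item Regard the $\tau_{i,s}$ as functions of $\xi^\circ$ and $D^\circ$, with $\eta$, $\kappa$ and $\Xi$ held fixed. At any point where their differentials are linearly independent, $\cH_\sigma$ is a free $\cB$-module of rank one, and each solution has exactly one eigenvector up to scale.
\end{enumerate}
\end{thrm}
\begin{proof}
Let $\cX$ be the variety of all parameters $(\xi^\circ,D^\circ,\eta,\kappa)$. It is smooth, affine and irreducible. Let $R$ be its coordinate ring and put $\cB_R=R[\lambda]/(\cE_{i,s})$. By Theorem \ref{thm:FR}, $\cH_R=R\ot\cH_\sigma$ is a $\cB_R$-module, with $\lambda_{i,s}$ acting as the coefficient of $z^s$ in $T_i(z)$.

We first show that $\cB_R$ is free of rank $N^g$ over $R$. Give $t_{i,k}$ and $\lambda_{i,s}$ the height $\nu_i$, and give $R$ height zero. By \eqref{eq:F}, the top part of $F_i$ is $\prod_kt_{i,k}$. So the top part $\cE^{top}_{i,s}$ of $\cE_{i,s}$ has height $N\nu_i$, and is the coefficient of $z^{Ns}$ in
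\[
\prod_{k=0}^{N-1}\Big(\sum_{0<r<a_i}\lambda_{i,r}q^{kr}z^r\Big).
\]
This product has no other coefficients, and it vanishes only if all the $\lambda_{i,r}$ vanish. The $g$ forms $\cE^{top}_{i,s}$ are therefore a homogeneous system of parameters. It follows that $\C[\lambda]$ is free over the polynomial ring $\C[\cE^{top}]$, with a homogeneous basis of size $\prod_{i,s}(N\nu_i/\nu_i)=N^g$. By induction on the height, the products of these basis elements with monomials in the $\cE_{i,s}$ form an $R$-basis of $R[\lambda]$. This proves the claim.

Next set all twists to zero. Each twist is then the projection onto the lowest vector, and Theorem \ref{thm:poly}(i) gives $T_i(z)=\prod_\ell G_i^{(\ell)}(z)$. This operator is diagonal. For generic $\xi^\circ$, the zeros of its eigenvalues determine the basis vector. So the joint spectrum is simple at one point of $\cX$, and hence on a dense open subset. At each point of that subset the $N^g$-dimensional algebra $\cB$ acts on $\cH_\sigma$ with $N^g$ distinct characters. Thus $\cH_\sigma$ is its regular representation there.

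It follows that each $f\in\cB_R$ has the same characteristic polynomial on the two free $R$-modules $\cB_R$ and $\cH_R$. Specialize this identity at any point of $\cX$, choosing $f$ to separate the finitely many solutions at that point. The multiplicity of the root $f(\Lambda)$ is $\dim\cB_\Lambda$ on one side, and the dimension of the generalized eigenspace on the other. This proves (i) and the first part of (ii). The homogeneous case is treated in Appendix \ref{app:hom}.

For (iii), note that $F_i[\Lambda,P]$ depends on the parameters only through $\eta,\kappa$ and $\Xi$. The hypothesis therefore makes the differentials of the $\cE_{i,s}$ independent on $\cX\times\C^g$. So $\Spec\cB_R$ is smooth of dimension $\dim\cX$ at each point above the given one. Since $\cH_R$ is free over $R$, local parameters of $\cX$ form a regular sequence on its localization at such a point. By the Auslander--Buchsbaum formula, this localization is free over the local ring of $\cB_R$. Its rank is one by (i). Each generalized eigenspace is thus isomorphic to $\cB_\Lambda$. This ring is a zero-dimensional complete intersection, so its socle, which is the eigenspace, has dimension one.
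\end{proof}

\subsection{Q-operators}
Put $\dd(\by,\bp)=\prod_i\by_i\prod_{\beta>0}(1-\bA^\beta)$, where $\beta$ runs over the positive roots. For invertible $\bp$, the group $W$ acts on the variables $\by$: the $i$th simple reflection sends $\by_i$ to $\by_i\bA_i$ and fixes the others. After rescaling by roots of $\bp$, the map $\by\mapsto(\ch_i)$ is the quotient of a maximal torus by $W$. It is therefore finite, its fibres are the $W$-orbits, and $\det(\pa\ch_i/\pa\log\by_j)=\dd$ \cite{Ste65}.

Let $\TT$ be the open subset $\dd\ne0$ of the torus with coordinates $y_{i,k},p_{i,k}$. A point of $\TT$ is \emph{constant} if its coordinates do not depend on $k$. Let $\cZ$ be the variety of triples $(t,p,\by)$, with $p$ and $\by$ invertible, such that $\dd\ne0$ and $F_i(t,p)=\ch_i(\by,\bp)$ for all $i$.

\begin{lemma}\label{lem:inv}\leavevmode
\begin{enumerate}
\item The map $\iota:\TT\to\cZ$, $(y,p)\mapsto(\chi,p,\by)$, is an open immersion.
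\item For each $i$ there is a birational map $s_i$ of $\TT$ that changes only the $y_{i,k}$, preserves each $y_{i,k}(1+A_{i,k-d_i})$, and sends $\by_i$ to $\by_i\bA_i$. It is regular at constant points, where it multiplies $y_{i,k}$ by $A_{i,k}$.
\end{enumerate}
\end{lemma}
\noindent The maps $s_i$ are those of Inoue \cite{Ino21}. The proof is given in Appendix \ref{app:inv}.

Put $\bP_i(z)=\prod_kP_i(q^kz)$. We call the twists \emph{regular} if they are all non-zero and $\dd(\Xi^N,\bP(0))\ne0$. Let $\cC$ be the set of points $s=(z,\mu)\in\C\times(\C^\times)^I$ such that
\begin{equation}\label{eq:curve}
\ch_i\big(\mu^N,\bP(z)\big)=\tau_i(z)\quad\text{and}\quad \bP_i(z)\neq0\quad\text{for all } i,\qquad \dd\big(\mu^N,\bP(z)\big)\ne0 .
\end{equation}
This is a smooth curve, \'etale over the $z$-line, with the automorphism $s\mapsto sq=(qz,\mu)$. It is the same for all eigenvalues and all sectors. It covers a cameral curve of the kind familiar from multiplicative Hitchin systems \cite{EP19}, and for $\mathfrak{sl}_2$ it is an open part of the curve in \eqref{eq:intro2}. Let $\cA\subset\End(\cH)$ be the commutative algebra generated by the coefficients of the $T_i(z)$.

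\begin{thrm}\label{thm:Q}
Suppose that the twists are regular. Then there are invertible rational functions $Q_i(s)$ on $\cC$, with values in $\cA$, that have the following properties.
\begin{enumerate}
\item \emph{TQ relations.} For every $V=V(\m)$, the transfer matrix $T_V(z)$ is obtained from $\chi(V)$ by the substitution
\[
y_{i,k}=\mu_i\frac{Q_i(sq^{k+d_i})}{Q_i(sq^{k-d_i})},\qquad p_{i,k}=P_i(q^kz).
\]
\item \emph{QQ relations.} Fix $i$. Let $s=(z,\mu)$ and $s'=(z,\mu')$ satisfy $\mu_j'=\mu_j$ for $j\ne i$, and $(\mu_i\mu_i')^N=\bP_i(z)\prod_{j\ne i}\mu_j^{-NC_{ji}}$. Then
\[
\mu_iQ_i(sq_i)Q_i(s'q_i^{-1})-\mu_i'Q_i(sq_i^{-1})Q_i(s'q_i)=\varpi(s,s')\prod_{j\ne i}\prod_{r\in J_{ij}}Q_j(sq^r),
\]
where $\varpi$ is invertible and satisfies the equation with scalar coefficients
\[
\mu_i\mu_i'\,\varpi(sq_i,s'q_i)=P_i(z)\prod_{j\ne i}\mu_j^{-C_{ji}}\;\varpi(sq_i^{-1},s'q_i^{-1}).
\]
\end{enumerate}
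\end{thrm}
\begin{proof}
By Theorem \ref{thm:FR}, the assignments $t_{i,k}=T_i(q^kz)$, $p_{i,k}=P_i(q^kz)$, $\by_i=\mu_i^N$ define a morphism $\gamma:\cC\times\Spec\cA\to\cZ$.

Consider the points with $z=0$. Proposition \ref{prop:T}(ii) and \eqref{eq:F} give $\tau_i(0)=\ch_i(\Xi^N,\bP(0))$. So in each sector $\mu^N=(w\Xi)^N$ for some $w\in W$, where $W$ acts on $\Xi$ as above with $P(0)$ in place of $\bp$. Ordinary characters are $W$-invariant, so $T_i(0)=\bar\chi_i(w\Xi,P(0))$. Hence $\gamma$ sends each point with $z=0$ to the image under $\iota$ of a constant point $y_{i,k}=(w\Xi)_i$.

Without the condition $\dd\ne0$, the curve \eqref{eq:curve} is finite over the set where all $\bP_i(z)\ne0$. Its whole fibre over $z=0$ lies in $\cC$, by regularity. Every component of $\cC$ therefore meets $z=0$. Thus $\gamma$ lands in the open set $\iota(\TT)$ outside a finite subset of $\cC$.

Let $Y_i(s)$ be the pull-back of $y_{i,0}$ by $\iota^{-1}\gamma$. It is an invertible rational function with values in $\cA$. The maps $\iota$ and $\gamma$ intertwine the shifts $k\mapsto k+1$ and $s\mapsto sq$, so $y_{i,k}$ pulls back to $Y_i(sq^k)$. Therefore
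\[
\prod_kY_i(sq^k)=\mu_i^N,\qquad T_i(q^kz)=\chi_{i,k}\big|_{y_{j,l}=Y_j(sq^l),\ p_{j,l}=P_j(q^lz)} .
\]
We now apply the construction in Hilbert's Theorem 90. For a polynomial $f$ of degree less than $N$, put
\[
Q_i(s)^{-1}=\sum_{k=0}^{N-1}f(q_i^{2k}z)\prod_{l=1}^k\frac{Y_i(sq_i^{2l-1})}{\mu_i}.
\]
At a point with $z\ne0$ the $N$ values of $f$ can be chosen freely. So for generic $f$ the sum is invertible at the generic point of each component of $\cC$. The product equals $1$ for $k=N$, and so $Q_i(sq_i^2)/Q_i(s)=Y_i(sq_i)/\mu_i$. Together with Proposition \ref{prop:T}(iii), this proves (i).

For (ii), the pairs $(s,s')$ form a finite \'etale cover of $\cC$, so it suffices to work near $z=0$. There $s_i$ is regular, and it preserves all $\chi_{j,k}$ by (A2). Since $\iota$ is an open immersion, $s_i$ carries the functions $Y_j(sq^k)$ to the $Y_j(s'q^k)$. In particular $E(z)=Y_i(s)-Y_i(s')$ is invertible near $z=0$. The invariance of $y_{i,d_i}(1+A_{i,0})$ reads
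\[
\frac{E(q_iz)}{E(q_i^{-1}z)}=\frac{P_i(z)}{Y_i(sq_i^{-1})\,Y_i(s'q_i^{-1})}\prod_{j\ne i}\prod_{r\in J_{ji}}Y_j(sq^r).
\]
The left side of the QQ relation is $E(z)Q_i(sq_i^{-1})Q_i(s'q_i^{-1})$, and we use that relation to define $\varpi$. Since $d_jC_{ji}=d_iC_{ij}$, telescoping gives
\[
\prod_{r\in J_{ji}}Y_j(sq^r)=\mu_j^{-C_{ji}}\frac{Q_j(sq^{-d_jC_{ji}})}{Q_j(sq^{d_jC_{ji}})}=\mu_j^{-C_{ji}}\prod_{r\in J_{ij}}\frac{Q_j(sq^{r+d_i})}{Q_j(sq^{r-d_i})}.
\]
Substituting this into the previous display yields the equation for $\varpi$.
\end{proof}

\begin{rmk}
Parts (i) and (ii) have the same form as the relations of \cite{FH15} and of \cite{MRV16,FH18} at generic $q$. The TQ relations also characterize the spectrum. Indeed, suppose that an admissible $\Lambda$ is obtained from the $\chi_{i,0}$ by the substitution in (i), for some invertible scalar rational functions $Q_i$ on $\cC$. Then \eqref{eq:F} and \eqref{eq:curve} give \eqref{eq:main}, and $\Lambda$ is an eigenvalue by Theorem \ref{thm:main}.
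\end{rmk}

\section{Discussion}
Theorem \ref{thm:main} shows that the spectrum of a cyclic chain in a sector, with its algebraic multiplicities, depends only on $\Xi$ and the polynomials $P_i$ and $\tau_i$. The $\tau_i$ are found by multiplying $M$ numerical matrices of fixed size, and the quantum problem then reduces to \eqref{eq:main}. Theorem \ref{thm:Q} recasts the answer in Baxter's form.

One special case can be solved outright. If $\kappa^{(M)}=0$, then $P=0$ and \eqref{eq:main} becomes $\prod_k\Lambda_i(q^kz)=\tau_i(z)$. An eigenvalue is obtained by choosing one zero from each $q$-orbit of zeros of each $\tau_i$. This is a free-parafermion spectrum of the kind studied in \cite{IKTY26}, here for every Lie type and with its multiplicities determined.

Several questions remain. We have not treated even $N$, twisted affine algebras, or the reflecting boundaries raised in \cite{Wes24}. Our Q-operators are built from the transfer matrices, and the TQ relations leave them free up to factors invariant under $s\mapsto sq$. It would be interesting to realize them as traces over cyclic Borel representations, as is done in rank one in \cite{Wes24}. Finally, we have not decided whether the spectrum of the homogeneous chain is generically simple when the boundary twist is removed.

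\appendix
\section{Proofs from Sections \ref{sec:reps}--\ref{sec:TQ}}
\subsection{Proof of Lemma \ref{lem:gens}}\label{app:gens}
Let $B$ be the $\cO$-subalgebra generated by the $K_i^{\pm1}$ and $x^\pm_{i,m}$, and write $\mathsf T$ for braid operators. Up to signs, the operator of the $i$th fundamental coweight shifts the index of $x^\pm_{i,m}$ by $\mp1$ and fixes the $x^\pm_{j,m}$ with $j\neq i$ \cite{Bec94}. Hence $B\subset U_\cO$, and these operators preserve $B$. We must show that $e_0,f_0\in B$.

For $\mathfrak{sl}_2$ they are unit multiples of $K_1^{-1}x^-_{1,1}$ and $x^+_{1,-1}K_1$. Otherwise choose $j$ adjacent to $0$, so that $C_{0j}=-1$. The translation by the dominant coweight $\theta^\vee$ is $s_0s_\theta$, and the lengths add. So $\mathsf T_0\mathsf T_{s_\theta}$ is a product of the operators above. Since $\mathsf T_{s_\theta}^{-1}(e_j)$ involves only Chevalley generators indexed by $I$, it lies in $B$. Therefore
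\[
\mathsf T_0(e_j)=e_0e_j-v_0^{-1}e_je_0\in B,\qquad [\mathsf T_0(e_j),f_j]=\frac{1-v_0^{-2}}{v_j-v_j^{-1}}\,e_0K_j\in B .
\]
The coefficient is a unit of $\cO$, so $e_0\in B$. The argument for $f_0$ is symmetric. \qed

\subsection{Proof of Theorem \ref{thm:poly}}\label{app:poly}
By \eqref{eq:qexp} and Lemmas \ref{lem:gens} and \ref{lem:der}, all three factors in \eqref{eq:L} have coefficients in $\End_\cO(V_\cO)\ot\cD$. The diagonal entry of $L_V$ at the lowest vector is $\m[G]$. Part (ii) follows from $L^-(0)=1$. For the rest we work over $\F=\C(v,\xi,\eta)$. We write coefficients to the left of the monomials $D^\lambda$, and call a $\C(v)$-linear combination of the $w_{ir}$ a \emph{linear form}.

\smallskip\noindent\emph{Step 1: the middle factor.} Put $\mathsf C_j(z)=\exp(-\sum_{m>0}\pa_{j,m}z^m/m)$. It fixes the lowest vector, and
\[
\mathsf C_j(z)\,x^+_{i,l}\,\mathsf C_j(z)^{-1}=x^+_{i,l}-\delta_{ij}\,z\,x^+_{i,l+1}.
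\]
So on a weight space with $\pa_{j,0}=n_j$ it is a polynomial of degree at most $n_j$ (compare \cite[\S5]{FH15}). Its eigenvalues $\prod_k(1-v^kz)^{n_{j,k}}$ have degree $n_j$, so the coefficient of $z^{n_j}$ is invertible.

Write $K_j\psi_j(z)=\prod_c(1-z/c)^{\pm1}$. There are equally many factors of each sign, and those in the denominator have $c=v_j^{\pm1}w_{jr}$. The $j$th exponential in \eqref{eq:L} equals $\prod_c\mathsf C_j(z/c)^{\pm1}$. It is rational, its poles are linear forms, and its value at $z=\infty$ is $(K_j\psi_j(\infty))^{n_j}=K_j^{2n_j}$. Hence
\begin{equation}\label{eq:L0inf}
L^0(z)=\m[G](z)\Big(\prod_jK_j^{\pa_{j,0}}+O(z^{-1})\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: the outer factors.} We adapt a recursion used for Yangians in \cite{GTW21}. Let $h=\sum_j\tilde h_{j,1}$. By \cite[Proposition 7.1]{Dam98}, $\Delta(h)-h\ot1-1\ot h$ is a sum of tensors of elements of the positive Borel subalgebra, of weights $-\beta$ and $\beta$, where $\beta$ is a non-zero sum of simple roots of $\g$. Since $h$ has degree one in $e_0$, the first factor has degree one in $e_0$ and the second has degree zero. Under $\pi_z\ot\Phi$ we thus have
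\[
\Delta(h)\mapsto\mathsf H+z\Theta_-,\qquad \Delta^{op}(h)\mapsto\mathsf H+\Theta_+,\qquad \mathsf H=zh\ot1+1\ot\Phi(h).
\]
Here $\Theta_+$ raises and $\Theta_-$ lowers the weight in $V$, and neither depends on $z$. Equation \eqref{eq:int} becomes
\[
(L^0L^-)(\mathsf H+z\Theta_-)(L^0L^-)^{-1}=(L^+)^{-1}(\mathsf H+\Theta_+)L^+ .
\]
Since $L^0$ commutes with $\mathsf H$, the left side is $\mathsf H$ plus lowering terms. The right side is $\mathsf H$ plus raising terms. Both sides therefore equal $\mathsf H$, and
\begin{equation}\label{eq:rec}
[\mathsf H,L^+]=-\Theta_+L^+,\qquad [\mathsf H,L^-]=zL^-\Theta_- .
\end{equation}
On the coefficient of $D^\lambda$, $\ad\mathsf H$ acts as $z\ad h+\ell_\lambda$, where $\ell_\lambda=\Phi(h)-D^\lambda\Phi(h)D^{-\lambda}$ is a linear form. The eigenvalues of $h$ on $V$ are a constant plus $\sum n_{j,k}v^k$. Setting $v=1$ in these sums shows that $\ad h$ is invertible on $\Hom(V_\mu,V_{\mu\pm\beta})$, for $\beta$ as above. On this space $(z\ad h+\ell_\lambda)^{-1}$ is rational and $O(z^{-1})$, and its poles are linear forms.

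Solving \eqref{eq:rec} by induction on $\beta$, we find that $L^\pm$ involve finitely many $D^\lambda$, with rational coefficients whose poles are linear forms, and that
\begin{equation}\label{eq:Lpminf}
L^+=1+O(z^{-1}),\qquad L^-=O(1).
\end{equation}

\smallskip\noindent\emph{Step 3: cancellation of the poles.} By Steps 1 and 2, $L_V$ is rational and its poles form a finite set $\Pi$ of linear forms. Since $L_V$ is a power series, $0\notin\Pi$. Let $\cM$ be the right $\Phi(U)[z^{\pm1}]$-module generated by the entries of $L_V$, and let $\F\cM$ be its left $\F$-span. The coefficients of any element of $\F\cM$ have poles only in $\Pi\cup\{0\}$.

Equation \eqref{eq:int}, applied first to the $K_j^{\pm1}$ and then to the $e_j$ and $f_j$, shows that $\Phi(U)\cM\subset\cM$. By a Vandermonde determinant, $D_{ir}^{\pm1}$ is a left $\F$-linear combination of the $\Phi(x^\mp_{i,m})$. Hence $D_{ir}^{\pm1}\cM\subset\F\cM$, and so $D^\lambda\cM\subset\F\cM$ for every $\lambda$.

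If an entry of $L_V$ has a pole at $\ell$, its product on the left with $D^\lambda$ has a pole at $D^\lambda\ell D^{-\lambda}$. Thus $\Pi$ is stable under all the substitutions $w_{ir}\mapsto v_i^{\pm2}w_{ir}$. Every non-zero linear form has an infinite orbit, so $\Pi$ is empty and $L_V$ is a polynomial. The degree bound and (iii) now follow from \eqref{eq:L0inf} and \eqref{eq:Lpminf}. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii) for the Homogeneous Chain}\label{app:hom}
Let $\kappa$ be the common twist at the first $M-1$ sites. Simplicity is an open condition, so it suffices to prove it for $\kappa^{(M)}=0$. Then \eqref{eq:main} reads $\prod_k\Lambda_i(q^kz)=\tau_i(z)$, and $\tau_i$ is the diagonal entry of $(\kappa\cL_i)^M$ at the lowest vector.

Suppose that $\tau_i$ has $Na_i$ distinct zeros. Choosing one from each $q$-orbit gives $N^{a_i}$ polynomials $\Lambda_i$ with the required constant term. Of these, $N^{a_i-1}$ have the required leading coefficient. If this holds for all $i$, there are $N^g$ distinct solutions, and the spectrum is simple by part (i). It is therefore enough to find, for each $i$ separately, parameters for which the zeros of $\tau_i$ are distinct.

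Take a generic site, $\kappa_j=0$ for $j\ne i$, and $\kappa_i^N=\varepsilon^2$. Only the weights $-N\omega_i$ and $-N\omega_i+N\alpha_i$ of $S_i$ then contribute. Let $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ be the corresponding block of $\cL_i$. By \eqref{eq:L}, in the notation for one site,
\[
\alpha=\prod_kG_i(q^kz),\qquad \alpha\delta-\beta\gamma=\alpha^2\prod_k\psi_i(q^kz)=\prod_k(P_i\Gamma_i^<\Gamma_i^>)(q^kz).
\]
So $\alpha$ has $Na_i/M$ simple zeros, and $\beta\gamma\ne0$ at each of them. Near such a zero $z_0$ put $z=z_0+\varepsilon\zeta$. As $\varepsilon\to0$, the function $\varepsilon^{-M}\tau_i$ tends to the upper left entry of
\[
\begin{pmatrix}\alpha'(z_0)\zeta&\beta(z_0)\\\gamma(z_0)&0\end{pmatrix}^{M}.
\]
This entry is a rescaled Chebyshev polynomial of the second kind, so it has $M$ simple zeros. For small $\varepsilon\ne0$, $\tau_i$ therefore has $Na_i$ distinct zeros. \qed

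\subsection{Proof of Lemma \ref{lem:inv}}\label{app:inv}
Let $\mathsf K=\C(p,y)$ and $\mathsf K_0=\C(p,\chi)$. The extension $\mathsf K/\mathsf K_0$ is finite, because the $\chi_{i,k}$ are algebraically independent. The height of a Laurent polynomial is that of its top part, and we extend it additively to quotients.

\smallskip\noindent\emph{Step 1: the Jacobian.} We show that $\mathsf J=\det(\pa\chi_{i,k}/\pa\log y_{j,l})$ equals $\dd$. We work over an algebraic closure of $\C(p)$.

For any choice of indices $(k_j)$, the minor $\det(\pa F_i/\pa t_{j,k_j})$ has top part $\prod_j\prod_{k\ne k_j}t_{j,k}$. These top parts all vanish only where two coordinates $t_{j,k}$ with the same $j$ vanish. Hence the locus where the $dF_i$ are dependent has codimension at least two in $t$-space.

On the hypersurface $\bA^\beta=1$ the $d\ch_i$ are dependent. If $\mathsf J$ were non-zero at a point of it, \eqref{eq:F} would make the $dF_i$ dependent along a hypersurface. So $\mathsf J$ vanishes wherever $\dd$ does. As $\dd$ is square-free, it divides $\mathsf J$. Put $\nu=N\sum_i\nu_i$. Both $\mathsf J$ and $\dd$ have top part $\prod_i\by_i$, of height $\nu$. All terms of $\mathsf J$ have height at least $-\nu$, and the bottom term of $\dd$ has height exactly $-\nu$. Therefore $\mathsf J=\dd$.

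\smallskip\noindent\emph{Step 2: the maps $s_i$.} Fix $i$, and let $\mathsf B$ be the field generated by $p$ and the $y_{j,k}$ with $j\ne i$. For $k$ modulo $N$ put
\[
u_k=y_{i,2kd_i},\qquad \zeta_k=A_{i,(2k-1)d_i}=\frac{c_k}{u_ku_{k-1}},\qquad \vartheta_k=u_k(1+\zeta_k)=u_k+\frac{c_k}{u_{k-1}},
\]
where $c_k\in\mathsf B$. Define $\sigma_k=\sum_{r=0}^{N-1}\zeta_{k+1}\cdots\zeta_{k+r}$, so that $\sigma_k-\zeta_{k+1}\sigma_{k+1}=1-\bA_i$. Let $s_i$ fix $\mathsf B$, and put
\begin{equation}\label{eq:si}
s_i(u_k)=u_k\zeta_{k+1}\frac{\sigma_{k+1}}{\sigma_k}=u_k\Big(1-\frac{1-\bA_i}{\sigma_k}\Big).
\end{equation}
Then $c_k/s_i(u_{k-1})=u_k\sigma_{k-1}/\sigma_k=u_k\big(\zeta_k+(1-\bA_i)/\sigma_k\big)$, so $s_i$ fixes $\vartheta_k$. It is thus an automorphism of the finite extension $\mathsf K/\mathsf B(\vartheta)$, and $s_i(\by_i)=\by_i\bA_i$. At a constant point $\sigma_k=(1-\zeta_k^N)/(1-\zeta_k)\ne0$. This proves (ii).

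The relations $u_k=\vartheta_k-c_k/u_{k-1}$ express every $u_k$ through $u_0$. They also make $u_0$ a fixed point of a M\"obius transformation over $\mathsf B(\vartheta)$, whose derivative there is $\bA_i\neq1$. So the extension is quadratic and $\mathsf K^{s_i}=\mathsf B(\vartheta)$, as shown in \cite{IY22}.

\smallskip\noindent\emph{Step 3: an $s_i$-invariant $f\in\mathsf B[u^{\pm1}]$ lies in $\mathsf B[\vartheta]$.} We have $\det(\pa\vartheta_k/\pa\log u_l)=\by_i(1-\bA_i)$. So $\pa f/\pa\vartheta_k=f'/(1-\bA_i)$ for a Laurent polynomial $f'$. This derivative is invariant and $s_i(\bA_i)=\bA_i^{-1}$, so $s_i(f')=-\bA_i^{-1}f'$. By \eqref{eq:si}, $s_i$ is the identity at the generic points of the hypersurface $\bA_i=1$. Hence $f'$ vanishes there, and $\pa f/\pa\vartheta_k$ is again an invariant Laurent polynomial.

Each $\pa/\pa\vartheta_k$ lowers the top degree in $u$, because $\vartheta_k-u_k$ has negative degree. On the other hand, a non-zero invariant has top degree at least zero. Indeed, under $u\mapsto\varepsilon u$ each $s_i(u_k)$ grows like $\varepsilon^{-1}$ as $\varepsilon\to0$. If all terms of $f\neq0$ had negative degree, then $s_i(f)$ would tend to zero while $f$ would not. All sufficiently high $\vartheta$-derivatives of $f$ therefore vanish, and $f\in\mathsf B[\vartheta]$.

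\smallskip\noindent\emph{Step 4: $\mathsf K=\mathsf K_0(\by)$.} By (A2), the $s_i$ generate a group $\mathsf G$ of automorphisms of $\mathsf K/\mathsf K_0$. Let $f\in\C(p)[y^{\pm1}]$ be $\mathsf G$-invariant. By Step 3, applied to every $i$, the top part of $f$ is a polynomial in $y$. Subtracting the same polynomial in $\chi$ gives an invariant of lower height. These heights are never negative, so the process stops, and $f\in\C(p)[\chi]$.

Any non-zero Laurent polynomial divides a non-zero element of $\C(p)[\chi]$, namely the constant term of its minimal polynomial with denominators cleared. So any invariant in $\mathsf K$ becomes a Laurent invariant after multiplication by such an element. Hence $\mathsf K^{\mathsf G}=\mathsf K_0$, and $\mathsf K/\mathsf K_0$ is Galois with group $\mathsf G$.

It remains to show that an element $\mathsf g\in\mathsf G$ fixing every $\by_i$ is trivial. The first formula in \eqref{eq:si} is subtraction-free, and the height of a sum of subtraction-free expressions is the maximum of their heights. By induction on word length, for every element of $\mathsf G$ the height of the image of $y_{i,k}$ is therefore independent of $k$. Since $\mathsf g$ fixes $\by_i$, it follows that $\hgt\mathsf g(y_{i,k})=\nu_i$ and $\hgt\mathsf g(A_{i,k})=-2$.

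Write $\chi_{i,k}=y_{i,k}\varphi_{i,k}(A)$, where $\varphi_{i,k}$ is a polynomial with constant term $1$. Then
\[
\mathsf g(y_{i,k})/y_{i,k}=\varphi_{i,k}(A)/\varphi_{i,k}(\mathsf gA).
\]
Suppose $\mathsf g\ne1$, and let $e$ be the largest height of the differences $\mathsf g(y_{i,k})/y_{i,k}-1$. The display gives $e\le-2$. Then $\hgt(\mathsf gA_{j,l}-A_{j,l})\le e-2$, and the display gives $e\le e-2$, a contradiction.

\smallskip\noindent\emph{Step 5: conclusion.} The variety $\cZ$ is \'etale over $(t,p)$-space because $\dd\ne0$, and so it is smooth. By Step 1, $\TT$ is also \'etale over $(t,p)$-space, so $\iota$ is \'etale. By Step 4, $\iota$ is birational onto a component of $\cZ$. It is an open immersion by Zariski's main theorem. \qed

\end{document}
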